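\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}
\newtheorem{example}[claim]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[High-frequency abscissas on equilateral graphs]{A short proof of the distribution of high-frequency abscissas for damped waves on equilateral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freitas and Lipovsk\'y on the limiting distribution of the real parts of the eigenvalues of the damped wave equation on a metric graph with $N$ edges of unit length. The high-frequency abscissas are the logarithms of the moduli of the eigenvalues of one explicit matrix of size $2N$, and the three parts of the theorem follow from elementary properties of this matrix. The damping and the potential need only be bounded.
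\end{abstract}

\maketitle

\section{Introduction}

A string of unit length with damping $a$ and potential $b$ vibrates according to
\begin{equation}\label{eq-wave}
 \partial_{tt}w+2a(x)\partial_t w=\partial_{xx}w+b(x)w .
\end{equation}
When its ends are fixed, the real parts of the high eigenvalues tend to minus the average of $a$. This was established by Cox and Zuazua~\cite{CZ} for $b=0$, and a full expansion was later found by Borisov and Freitas~\cite{BoF}.

On a network of strings several such limits, called high-frequency abscissas, may coexist. For $N$ edges of unit length, Freitas and Lipovsk\'y \cite[Theorem~6.4]{FL} showed that each of them attracts a proportion of the spectrum which is a multiple of $1/(2N)$. They also showed, for standard coupling, that this proportion is a multiple of $1/N$ if the graph is bipartite, and that a tree whose degrees are all odd has $N$ abscissas for a suitable damping. A survey is given in~\cite{Li}, and a related problem on star graphs with arbitrary lengths is studied in~\cite{RR}.

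The argument in~\cite{FL} starts from the asymptotic solutions of~\cite{BoF} and reduces the problem to constant dampings. It then expands the vertex scattering matrices and writes the secular equation as a sum over pseudo orbits. The statement on trees further requires a combinatorial evaluation of such sums and asymptotics for the roots of the resulting polynomial.

Our purpose is to prove the same theorem (Theorem~\ref{thm-main} below) without these steps. We work throughout with a single matrix $M=DJS$, whose factors describe reflection at the vertices, passage along the edges and damping. One application of Gronwall's inequality shows that $\det(\e^{\lambda}I-M)=0$ is the limiting secular equation. The first part of the theorem then holds because $M$ is invertible and has size $2N$. The second holds because $M$ is similar to $-M$. The third follows from the continuity of eigenvalues, on switching on the edges one at a time; the hypothesis on the degrees $d$ enters only through the fact that $2r/d\neq1$ for integer $r$. At no extra cost, the coefficients may be merely bounded, the second part holds for any coupling at the vertices, and the third for any bipartite graph with odd degrees.

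The tools are not new. The matrix $M$ is a damped version of the bond scattering matrix of Kottos and Smilansky~\cite{KoS}. The high-frequency limit $S$ of the vertex scattering matrix appears in~\cite{BE}, and both objects are behind the expansion in~\cite{FL}. Comparing the characteristic determinant of a first-order system with that of its diagonal part goes back to Birkhoff and Langer~\cite{BL}; see also~\cite{NRL}, and~\cite{LM} for a general treatment of summable coefficients by transformation operators. The idea of taking dampings of very different sizes is due to~\cite{FL}. The induction by which we implement it is adapted from the Fisher--Fuller theorem on diagonal scalings of a matrix with nonzero leading principal minors~\cite{FF,Ba}. None of these results is assumed below.

Section~\ref{sec-model} fixes the notation and introduces $M$. The eigenvalue asymptotics are derived in Section~\ref{sec-secular}, and the main theorem is stated and proved in Section~\ref{sec-number}. Two examples are given in Section~\ref{sec-examples}.

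\section{Description of the problem}\label{sec-model}

Let $\Gamma$ be a graph with edges $e_1,\dots,e_N$, each identified with $[0,1]$. The edge $e_j$ carries equation~\eqref{eq-wave} with real, bounded, measurable coefficients $a_j$ and $b_j$. We write $a=\diag(a_j)$, $b=\diag(b_j)$ and $\bar a=\int_0^1a(x)\,\mathrm{d}x=\diag(\bar a_j)$. A function on $\Gamma$ is a map $u:[0,1]\to\C^N$. Its values and outgoing derivatives at the $2N$ \emph{ends} of the edges form the vectors
\[
 \Psi=\begin{pmatrix}u(0)\\u(1)\end{pmatrix},\qquad
 \Psi'=\begin{pmatrix}u'(0)\\-u'(1)\end{pmatrix}.
\]
The coupling is prescribed by a $2N\times2N$ unitary matrix $U$ through
\begin{equation}\label{eq-coupling}
 (U-I)\Psi+i(U+I)\Psi'=0 .
\end{equation}
We study the operator
\[
 H(u,v)=(v,\;u''+bu-2av),
\]
where $u,v\in W^{2,2}((0,1);\C^N)$ satisfy~\eqref{eq-coupling}. Its eigenvalues are those $\lambda$ for which
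\begin{equation}\label{eq-ode}
 u''=(\lambda^2+2\lambda a-b)u
\end{equation}
has a nonzero solution satisfying~\eqref{eq-coupling}. They are always counted with algebraic multiplicity.

Let $P$ be the orthogonal projection onto $\ker(U+I)$ and let $P^\perp=I-P$. Define the Hermitian matrix $\Lambda$ to be $0$ on the range of $P$ and $i(U+I)^{-1}(U-I)$ on the range of $P^\perp$. Splitting~\eqref{eq-coupling} along these two subspaces gives the equivalent conditions (cf.~\cite{Ku})
\begin{equation}\label{eq-split}
 P\Psi=0,\qquad P^\perp\Psi'=\Lambda\Psi .
\end{equation}
We now set
\begin{equation}\label{eq-M}
 M=DJS,\qquad
 D=\begin{pmatrix}\e^{-\bar a}&0\\0&\e^{-\bar a}\end{pmatrix},\quad
 J=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad
 S=I-2P .
\end{equation}
The three factors are invertible, so the eigenvalues $\zeta_1,\dots,\zeta_{2N}$ of $M$, repeated according to algebraic multiplicity, are nonzero.

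We call the coupling \emph{local} if $U$ is block diagonal when the ends are grouped by vertices. The same is then true of $S$. \emph{Standard} coupling at a vertex of degree $d$ means that $u$ is continuous there and that its outgoing derivatives add up to zero. The corresponding block of both $U$ and $S$ is $\frac2dE_d-I_d$, where $E_d$ is the $d\times d$ matrix of ones. \emph{Robin} coupling at a boundary vertex, that is, a vertex of degree one, allows any unimodular number as the block of $U$. The block of $S$ is then $-1$ in the Dirichlet case and $1$ otherwise.

\section{The secular equation at high frequencies}\label{sec-secular}

All the analysis that we need is contained in the following statement.

\begin{theorem}\label{thm-asymp}
There are numbers $c_s$ with $\e^{c_s}=\zeta_s$ such that the eigenvalues of $H$, apart from finitely many, can be listed as $\lambda_{sn}$, with $1\le s\le2N$ and $n\in\mathbb{Z}$, $|n|\ge n_0$, where
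\[
 \lambda_{sn}=2\pi in+c_s+o(1)\qquad\text{as }|n|\to\infty .
\]
\end{theorem}

The proof uses three lemmata. The first rests on the usual energy identity, as does \cite[Theorem~4.1]{FL}.

\begin{lemma}\label{lem-strip}
The real parts of the eigenvalues of $H$ are bounded.
\end{lemma}
\begin{proof}
Let $u$ solve~\eqref{eq-ode} and~\eqref{eq-split}, with $L^2$ norm $\|u\|=1$. Multiply~\eqref{eq-ode} by $u^*$ and integrate by parts. Since $\Psi^*\Psi'=\Psi^*\Lambda\Psi$, we obtain
\begin{equation}\label{eq-energy}
 \lambda^2+2r\lambda+h=0,\qquad r=\int_0^1u^*au,\qquad
 h=\|u'\|^2+\Psi^*\Lambda\Psi-\int_0^1u^*bu .
\end{equation}
Here $r$ and $h$ are real and $|r|\le\|a\|_\infty$. From $|u(x)|^2\le1+2\|u'\|$ we get $|\Psi|^2\le2+4\|u'\|$, so $h\ge-C$ with $C\geq0$ independent of $u$. Hence $\lambda=-r\pm\sqrt{r^2-h}$ satisfies $|\Re\lambda|\le\|a\|_\infty+(\|a\|_\infty^2+C)^{1/2}$.
\end{proof}

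Given $\xi\in\C^{2N}$, let $u$ solve~\eqref{eq-ode} with $(u(0),u'(0))=\xi$, and put
\[
 T(\lambda)\xi=P\Psi+(\Lambda\Psi-P^\perp\Psi') .
\]
The two summands are orthogonal, so $T(\lambda)\xi=0$ is equivalent to~\eqref{eq-split}. The eigenvalues of $H$ are therefore the zeros of the entire function $\det T$, which by Lemma~\ref{lem-strip} does not vanish identically. The next fact is classical (cf.~\cite[Chapter~I]{Na}), and we include its proof.

\begin{lemma}\label{lem-mult}
The algebraic multiplicity of an eigenvalue $\lambda_0$ equals its order as a zero of $\det T$.
\end{lemma}
\begin{proof}
Write $\equiv$ for equality modulo $t^k$. By reading a Jordan chain as a list of coefficients, we identify $\ker(H-\lambda_0)^k$ with the space of polynomials $(u,v)$ in $t$, of degree less than $k$ and with coefficients in the domain of $H$, such that $(H-\lambda_0-t)(u,v)\equiv0$. This means that $v\equiv(\lambda_0+t)u$ and that $u$ satisfies~\eqref{eq-ode} and~\eqref{eq-split} modulo $t^k$, with $\lambda=\lambda_0+t$. Modulo $t^k$, equation~\eqref{eq-ode} has exactly one solution with given Cauchy data $\xi(t)$, namely the Taylor polynomial of the exact solution. Our space is thus isomorphic to that of the solutions of $T(\lambda_0+t)\xi(t)\equiv0$.

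By the Smith normal form, $T(\lambda_0+t)$ equals $\diag(t^{\kappa_1},\dots,t^{\kappa_{2N}})$ up to left and right factors which are holomorphic and invertible near $t=0$. The dimension is therefore $\sum_s\min(\kappa_s,k)$. For large $k$ this is $\sum_s\kappa_s$, the order of the zero.
\end{proof}

For $\lambda\ne0$ we split a solution of~\eqref{eq-ode} into the travelling waves
\[
 p=u+u'/\lambda,\qquad q=u-u'/\lambda .
\]
At high frequencies these cross each edge without interacting.

\begin{lemma}\label{lem-edge}
Fix $K>0$ and write $y=(p(0),q(0))$. As $|\Im\lambda|\to\infty$,
\[
 p(1)=\e^{\lambda}\e^{\bar a}p(0)+o(1)|y|,\qquad
 q(1)=\e^{-\lambda}\e^{-\bar a}q(0)+o(1)|y| ,
\]
uniformly in $y$ and in $|\Re\lambda|\le K$.
\end{lemma}
\begin{proof}
It suffices to treat one edge, so let $a$ and $b$ be scalar. With $c=a-b/(2\lambda)$, equation~\eqref{eq-ode} becomes
\[
 p'=\lambda p+c(p+q),\qquad q'=-\lambda q-c(p+q).
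\]
Put $\theta(x)=\lambda x+\int_0^xa$ and $Y=(\e^{-\theta}p,\e^{\theta}q)^{\mathrm T}$. Then $Y(0)=y$ and
\[
 Y'=WY,\qquad
 W=\begin{pmatrix}-b/(2\lambda)&c\,\e^{-2\theta}\\-c\,\e^{2\theta}&b/(2\lambda)\end{pmatrix}.
\]
The matrix $W$ is uniformly bounded for $|\Re\lambda|\le K$, $|\lambda|\geq1$. Up to sign and to errors $\mathcal{O}(1/|\lambda|)$, the entries of $\int_0^xW$ are zero or are the Fourier integrals
\[
 \int_0^1 g(s)\,\e^{\pm2is\Im\lambda}\,\mathrm{d}s,\qquad
 g=\mathbf{1}_{[0,x]}\,a\,\e^{\pm2\Re\theta}.
\]
As an element of $L^1(0,1)$, $g$ depends continuously on $(x,\Re\lambda)\in[0,1]\times[-K,K]$, and so ranges over a compact set. The Riemann--Lebesgue lemma holds uniformly on such sets, so $\sup_x\|\int_0^xW\|=o(1)$. Gronwall's inequality, applied to
\[
 Y(x)-y=\Big(\int_0^xW\Big)y+\int_0^xW\,(Y-y),
\]
now gives $Y(1)=y+o(1)|y|$. This is the claim, since $\theta(1)=\lambda+\bar a$.
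\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-asymp}]
Choose $K$ larger than all the numbers $\big|\ln|\zeta_s|\big|$ and than the bound in Lemma~\ref{lem-strip}. For $\lambda\neq0$ the incoming and outgoing amplitudes at the ends are
\[
 \alpha=\Psi+\frac{\Psi'}{\lambda}=\begin{pmatrix}p(0)\\q(1)\end{pmatrix},\qquad
 \beta=\Psi-\frac{\Psi'}{\lambda}=\begin{pmatrix}q(0)\\p(1)\end{pmatrix}.
\]
Since $I-S=2P$ and $I+S=2P^\perp$, we have
\[
 2(P+\lambda^{-1}P^\perp)\,T(\lambda)\xi=\beta-S\alpha+\lambda^{-1}\Lambda(\alpha+\beta).
\]
Write the right-hand side as $F(\lambda)y$, with $y=(p(0),q(0))$. The matrices $F$ and $T$ differ by factors which are holomorphic and invertible for $\lambda\neq0$. By Lemma~\ref{lem-mult}, the nonzero eigenvalues of $H$ are thus the zeros of $\det F$, multiplicities included.

Let $G(\lambda)=\diag(I,\e^{-\lambda}\e^{-\bar a})$. Lemma~\ref{lem-edge} says that
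\[
 \alpha=G(\lambda)y+o(1)|y|,\qquad \beta=\e^{\lambda}(DJ)^{-1}\alpha+o(1)|y| .
\]
Hence, uniformly for $|\Re\lambda|\le K$ as $|\Im\lambda|\to\infty$,
\[
 F(\lambda)=(DJ)^{-1}(\e^{\lambda}I-M)\,G(\lambda)+o(1).
\]
Let $f(\lambda)$ be the determinant of the main term. This entire function has period $2\pi i$, and its zeros are those of $\prod_s(\e^\lambda-\zeta_s)$.

Pick $\tau$ such that $f$ has no zero with imaginary part $\tau$, and let
\[
 Q=\{z:\ |\Re z|\le K,\ \tau\le\Im z\le\tau+2\pi\}.
\]
Then $f$ has exactly $2N$ zeros $c_1,\dots,c_{2N}$ in $Q$, all interior, with $\e^{c_s}=\zeta_s$. Moreover $\det F(z+2\pi in)\to f(z)$ uniformly on $Q$ as $|n|\to\infty$. Apply Rouch\'e's theorem to $Q$ and to small discs around the $c_s$. It shows that, for $|n|\ge n_0$, the rectangle $Q+2\pi in$ contains exactly $2N$ eigenvalues, all interior, and that they have the asserted form. By Lemma~\ref{lem-strip} the remaining eigenvalues lie in a bounded set, where $\det T$ has finitely many zeros.
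\end{proof}

\section{Location and number of the high-frequency abscissas}\label{sec-number}

We recall the notions introduced in~\cite{FL} and state the main theorem. Its proof comes after two lemmata on the matrix $M$.

\begin{definition}\label{def-mu}
A real number is a \emph{high-frequency abscissa} if it is the limit of the real parts of a sequence of eigenvalues whose imaginary parts tend to $\pm\infty$. The number of these abscissas is denoted by $\alpha_c$. For large $R$ let $\mu_R$ be the probability measure on $\mathbb{R}$ given by
\[
 \mu_R(\mathcal{I})=\frac{\#\{\lambda:\ \Re\lambda\in\mathcal{I},\ |\Im\lambda|<R\}}{\#\{\lambda:\ |\Im\lambda|<R\}},
\]
where $\lambda$ runs over the eigenvalues of $H$, and let $\mu_\infty=\lim_{R\to\infty}\mu_R$.
\end{definition}

The limit is the usual weak limit of measures: $\mu_R(\mathcal{I})\to\mu_\infty(\mathcal{I})$ for every interval $\mathcal{I}$ whose endpoints are not atoms of $\mu_\infty$. These are the intervals used in the proof in~\cite{FL}, and Example~\ref{ex-endpoints} shows that no other reading is possible in general.

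\begin{theorem}\label{thm-main}
Let $\Gamma$ have $N$ edges of unit length, with coupling~\eqref{eq-coupling} and with real bounded dampings and potentials.
\begin{enumerate}
\item[i)] The measure $\mu_\infty$ exists and
\[
 \mu_\infty=\frac1{2N}\sum_{s=1}^{2N}\delta_{\ln|\zeta_s|}.
\]
Its atoms are the high-frequency abscissas. In particular $\alpha_c\le2N$, and the masses of the atoms are $m_i/(2N)$, where the $m_i$ are positive integers with $\sum_{i=1}^{\alpha_c}m_i=2N$.
\item[ii)] If $\Gamma$ is bipartite and the coupling is local (for instance, Robin at the boundary and standard elsewhere), then every $m_i$ is even.
\item[iii)] Let $\Gamma$ be a tree, or any bipartite graph, in which all degrees are odd, with Robin coupling at the boundary and standard coupling elsewhere. Then there is a positive damping, constant on each edge, for which $\mu_\infty$ has exactly $N$ atoms.
\end{enumerate}
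\end{theorem}

\begin{lemma}\label{lem-bip}
If $\Gamma$ is bipartite and the coupling is local, then $M$ is similar to $-M$.
\end{lemma}
\begin{proof}
Divide the vertices into two classes so that every edge joins one class to the other. Let $Z$ be the diagonal matrix with entry $1$ at the ends lying in the first class and $-1$ at the others. It commutes with $D$, and also with $S$, since it is scalar on the block of each vertex. As $J$ exchanges the two ends of each edge, $ZJZ=-J$. Hence $ZMZ=-M$.
\end{proof}

\begin{lemma}\label{lem-odd}
Let all degrees in $\Gamma$ be odd, with Robin coupling at the boundary and standard coupling elsewhere. Then there are $\bar a_1,\dots,\bar a_N>0$ for which the eigenvalues of $M$ have at least $N$ distinct moduli.
\end{lemma}
\begin{proof}
Regard $M$ as a function of the numbers $t_j=\e^{-\bar a_j}$, which we now allow to vanish. We first claim that if $t_1,\dots,t_k>0$ and $t_j=0$ for $j>k$, then $M$ has exactly $2k$ nonzero eigenvalues.

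Indeed, the rows of $M$ belonging to the edges $e_j$ with $j>k$ vanish. It is therefore enough to show that the principal submatrix of $M$ on the $2k$ ends of $e_1,\dots,e_k$ is invertible. As $D$ and $J$ do not mix different edges, this submatrix is the product $D_kJ_kS_k$ of the corresponding submatrices, and $D_kJ_k$ is invertible. The matrix $S_k$ is block diagonal. A boundary vertex contributes $\pm1$. Any other vertex, of degree $d$ and carrying $r\ge1$ of the chosen ends, contributes $\frac2dE_r-I_r$. The eigenvalues of this block are $2r/d-1$ and, if $r>1$, also $-1$. Since $d$ is odd they are nonzero, and the claim follows.

We now choose $t_1,t_2,\ldots\in(0,1)$ in turn so that after $k$ steps, with the remaining $t_j$ equal to zero, the eigenvalues of $M$ have at least $k$ distinct nonzero moduli. Suppose this has been done for some $k$ with $0\le k<N$. Surround $0$ and each of the nonzero moduli by disjoint open intervals. By the continuity of eigenvalues, for small $t_{k+1}>0$ each interval still contains the moduli of as many eigenvalues as it did for $t_{k+1}=0$. For the interval around $0$ this number is $2N-2k$, whereas by the claim only $2N-2k-2$ eigenvalues now vanish. That interval therefore contains a new nonzero modulus, which completes the induction.
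\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
i) By Theorem~\ref{thm-asymp} the high-frequency abscissas are the numbers $\Re c_s=\ln|\zeta_s|$. Each of the $2N$ sequences $(\lambda_{sn})_n$ has $R/\pi+\mathcal{O}(1)$ terms with $|\Im\lambda_{sn}|<R$. If no abscissa is an endpoint of the interval $\mathcal{I}$, then for large $|n|$ we have $\Re\lambda_{sn}\in\mathcal{I}$ precisely when $\ln|\zeta_s|\in\mathcal{I}$. Hence
\[
 \mu_R(\mathcal{I})=\frac{\#\{s:\ \ln|\zeta_s|\in\mathcal{I}\}}{2N}+\mathcal{O}(1/R).
\]
This proves i), with $m_i$ the number of eigenvalues of $M$ having a given modulus.

ii) By Lemma~\ref{lem-bip}, the eigenvalues of $M$, being nonzero, fall into pairs $\zeta,-\zeta$ of equal modulus.

iii) Take the constant dampings provided by Lemma~\ref{lem-odd}. There are at least $N$ atoms by i), and at most $N$ by i) and ii).
\end{proof}

\section{Examples}\label{sec-examples}

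We first compute the abscissas in a simple case, and then justify the sense given to the limit in Definition~\ref{def-mu}.

\begin{example}\textbf{Star graph with three edges}\\
Impose Dirichlet conditions at the free ends $x=0$ and standard coupling at the centre. With $\sigma=\frac23E_3-I_3$ we have
\[
 M=\begin{pmatrix}0&\e^{-\bar a}\sigma\\-\e^{-\bar a}&0\end{pmatrix},\qquad
 \det(\zeta I-M)=\det(\zeta^2I+\e^{-2\bar a}\sigma).
\]
Put $x_j=\e^{-2\bar a_j}$. The abscissas are then the numbers $\frac12\ln|z|$, where
\[
 3z^3-(x_1+x_2+x_3)z^2-(x_1x_2+x_1x_3+x_2x_3)z+3x_1x_2x_3=0 .
\]
For $x_1=x_2$ and $x_3=1$ this agrees with the equation in \cite[Remark~4.4]{FL}.
\end{example}

\begin{example}\label{ex-endpoints}\textbf{An interval with atoms at its endpoints}\\
Take two edges with $a_1=0$, $a_2=1$ and $b=0$. Impose Dirichlet conditions at $x=0$, and join the edges at $x=1$ by the self-adjoint condition
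\[
 u_1'(1)=-u_2'(1)=u_2(1)-u_1(1).
\]
The block of $S$ at the common vertex is $I_2$. The eigenvalues of $M$ are thus $\pm i$ and $\pm i\e^{-1}$, and $\mu_\infty=\frac12(\delta_0+\delta_{-1})$.

If one component of an eigenfunction vanished identically, the other would have zero Cauchy data at $x=1$ and would vanish too. By~\eqref{eq-energy}, every nonreal eigenvalue therefore has $\Re\lambda=-\|u_2\|^2/\|u\|^2\in(-1,0)$. It follows that $\mu_R((-1,0))\to1$, although $\mu_R((-1+\varepsilon,-\varepsilon))\to0$ for every $\varepsilon\in(0,\frac12)$. So no measure agrees with $\lim_R\mu_R(\mathcal{I})$ on all open intervals $\mathcal{I}$.
\end{example}

\begin{thebibliography}{NRL86}

\bibitem[Ba70]{Ba} C.~S. Ballantine, Stabilization by a diagonal matrix, \emph{Proc. Amer. Math. Soc.} \textbf{25} (1970), 728--734.

\bibitem[BL23]{BL} G.~D. Birkhoff and R.~E. Langer, The boundary problems and developments associated with a system of ordinary linear differential equations of the first order, \emph{Proc. Amer. Acad. Arts Sci.} \textbf{58} (1923), 51--128.

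\bibitem[BE09]{BE} J.~Bolte and S.~Endres, The trace formula for quantum graphs with general self adjoint boundary conditions, \emph{Ann. Henri Poincar\'e} \textbf{10} (2009), 189--223.

\bibitem[BF09]{BoF} D.~Borisov and P.~Freitas, Eigenvalue asymptotics, inverse problems and a trace formula for the linear damped wave equation, \emph{J. Differential Equations} \textbf{247} (2009), 3028--3039.

\bibitem[CZ94]{CZ} S.~Cox and E.~Zuazua, The rate at which energy decays in a damped string, \emph{Comm. Partial Differential Equations} \textbf{19} (1994), 213--243.

\bibitem[FF58]{FF} M.~E. Fisher and A.~T. Fuller, On the stabilization of matrices and the convergence of linear iterative processes, \emph{Proc. Cambridge Philos. Soc.} \textbf{54} (1958), 417--425.

\bibitem[FL17]{FL} P.~Freitas and J.~Lipovsk\'y, Eigenvalue asymptotics for the damped wave equation on metric graphs, \emph{J. Differential Equations} \textbf{263} (2017), 2780--2811. Statement numbers refer to arXiv:1307.6377.

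\bibitem[KS99]{KoS} T.~Kottos and U.~Smilansky, Periodic orbit theory and spectral statistics for quantum graphs, \emph{Ann. Physics} \textbf{274} (1999), 76--124.

\bibitem[Ku04]{Ku} P.~Kuchment, Quantum graphs I. Some basic structures, \emph{Waves Random Media} \textbf{14} (2004), S107--S128.

\bibitem[Li15]{Li} J.~Lipovsk\'y, An introduction to the spectral asymptotics of a damped wave equation on metric graphs, \emph{Nanosystems: Phys. Chem. Math.} \textbf{6} (2015), 182--191.

\bibitem[LM21]{LM} A.~A. Lunyov and M.~M. Malamud, On transformation operators and Riesz basis property of root vectors system for $n\times n$ Dirac type operators. Application to the Timoshenko beam model, arXiv:2112.07248.

\bibitem[Na67]{Na} M.~A. Naimark, \emph{Linear Differential Operators, Part I}, Ungar, New York, 1967.

\bibitem[NRL86]{NRL} A.~F. Neves, H.~de~Souza Ribeiro and O.~Lopes, On the spectrum of evolution operators generated by hyperbolic systems, \emph{J. Funct. Anal.} \textbf{67} (1986), 320--344.

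\bibitem[RR19]{RR} G.~Rivi\`ere and J.~Royer, Spectrum of a non-selfadjoint quantum star graph, arXiv:1911.04760.

\end{thebibliography}

\end{document}
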